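\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,algorithm,algorithmic}

\newtheorem{thm}{\textbf{Theorem}}
\newtheorem{lma}{\textbf{Lemma}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{defi}{\textbf{Definition}}
\newtheorem{rmk}{\textbf{Remark}}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ECopt}{\mathrm{EC}^{*}_{\mathcal{P}_{1}}}
\newcommand{\ECalg}{\mathrm{EC}_{\mathrm{LODCO}}}

\begin{document}

\title{A Direct Proof of Asymptotic Optimality for Dynamic Computation
Offloading with Energy Harvesting Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In mobile-edge computing (MEC) with energy harvesting (EH), a device has to
decide how to execute each task before it knows how much energy will arrive
later. The \emph{Lyapunov optimization-based dynamic computation offloading}
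(LODCO) algorithm of Mao, Zhang and Letaief makes these decisions without
statistical knowledge, and their main theorem bounds the gap between its
execution cost and the optimum. The original proof passes through two
auxiliary stochastic control problems, an existence theorem for stationary
randomized policies, and a bound on the battery level. In this paper, we will
prove the theorem with none of these. The proof consists of one deterministic
inequality for a single time slot, followed by two summations. The first is a
weak duality argument along an arbitrary feasible policy, and the second is
the usual telescoping of squares along the algorithm. No external result on
stochastic optimization is invoked. The same argument gives a smaller
constant, applies to every finite horizon, and allows the competing policy to
know the future.
\end{abstract}

\section{Introduction}
Mobile-edge computing (MEC) lets a mobile device hand its computation tasks to
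a nearby server, and energy harvesting (EH) lets it operate without being
recharged. When the two are combined, the energy spent to speed up one task may
be missing for the next, so the decisions in all time slots are linked through
the battery.

Mao, Zhang and Letaief \cite{Mao16} addressed this problem with the LODCO
algorithm, which solves one small deterministic problem per time slot. The
algorithm has two control parameters, a weight $V$ and a minimum energy
$E_{\min}$ to be spent on any executed task. Their main theorem
\cite[Theorem 1]{Mao16} states that its long-term execution cost exceeds the
optimum by at most $\nu(E_{\min})+C/V$, where $C$ is an explicit constant and
$\nu(E_{\min})$ vanishes with $E_{\min}$. In this paper, we will give a short
and self-contained proof of this theorem.

\subsection{Related Works}
Lyapunov optimization is developed in Neely's monograph \cite{Neely10}. Its
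standard analysis compares the algorithm with a stationary randomized policy,
which is obtained from the closure of the convex set of achievable one-slot
expectations. The simplified analysis in \cite{Neely14} retains this step.
Huang and Neely \cite{Huang13} brought the method to EH networks by perturbing
the energy queues. They assume finitely many channel and energy states, and
reach a dual function through a static program based on Carath\'eodory's
theorem. A lower bound on the battery output was used in \cite{Mao15} and then
in \cite{Mao16}. The proof in \cite{Mao16}, which is the only proof of this
theorem that we know of, first tightens the control problem, next relaxes the
tightened problem, and finally takes a nearly optimal stationary policy for
the relaxation from \cite[Theorem 4.5]{Neely10}.

A second line of work regards queue lengths as Lagrange multipliers
\cite{Huang11}. Weak duality combined with a telescoping sum of squared
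multipliers is a familiar argument for dual subgradient methods, both
deterministic \cite{Nedic09} and stochastic \cite{Ribeiro10}, and such methods
were applied to EH networks in \cite{Calvo17}. For online allocation,
Balseiro, Lu and Mirrokni \cite{Balseiro23} compare an algorithm with the
hindsight optimum through the expected dual function, and Chiefari, Stradi and
Marchesi \cite{Chiefari26} recently extended this approach to replenishable
budgets. Both analyses also use a regret bound for the multiplier update and
account for the rounds in which the budget is exhausted. We borrow the duality
argument from this line of work, and claim no novelty for it.

These results do not cover the LODCO algorithm as they stand. In
\cite{Balseiro23,Chiefari26}, the multipliers are projected so that they keep
one sign, and the algorithm has the same actions as its competitor. The
multiplier of the LODCO algorithm takes both signs, and the competitor has
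low-energy actions that the algorithm is forbidden to use. We will show that a
single inequality handles both differences.

\subsection{Contributions}
This paper contributes the following:
\begin{itemize}
\item We bound the optimal value of the per-time slot problem in terms of an
\emph{arbitrary} decision of the original problem, for every real queue
length. The loss caused by $E_{\min}$ is thereby paid within one time slot,
and no modified policy or second battery trajectory has to be constructed.
\item We deduce \cite[Theorem 1]{Mao16} at full strength by two summations.
The proof needs no auxiliary control problem, no optimal or stationary policy,
no regret bound, and no uniform bound on the battery level.
\item With no additional step, we obtain a finite-horizon bound with a smaller
constant, which also holds against policies with non-causal side information
(SI).
\end{itemize}

Sections II and III recall the model and the optimization problem of
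\cite{Mao16}. Section IV describes the algorithm and states the per-time slot
inequality. Section V presents the main theorem, and Section VI concludes. The
two appendices contain the entire proof of the theorem.

\section{System Model}
In this section, we will restate the model of \cite{Mao16}, with a single
symbol for the offloading decision.

\subsection{Mobile-edge Computing Systems with EH Devices}
One EH device is served by one MEC server in time slots $t=0,1,\ldots$ of
length $\tau$. The SI of slot $t$ is $\bm{s}^{t}=(\zeta^{t},h^{t},E_{H}^{t})$.
Here $\zeta^{t}\in\{0,1\}$ indicates a task request and has mean $\rho$, the
channel power gain $h^{t}\geq0$ has distribution function $F_{H}$, and
$E_{H}^{t}\in[0,E_{H}^{\max}]$ is the harvestable energy. The vectors
$\bm{s}^{t}$ are independent and identically distributed, and $\zeta^{t}$ is
independent of $h^{t}$.\footnote{The latter independence is implicit in
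\cite{Mao16}, where the probabilities of a request and of a good channel are
multiplied. We use it only for the same purpose, in (\ref{nu}).}

\subsection{Computation Model}
Given the SI $\bm{s}=(\zeta,h,E_{H})$, the device takes a decision $a$ with
execution cost $\cost(a)$ and energy consumption $\En(a)$, whose dependence on
$\bm{s}$ is left implicit. If $\zeta=0$, the device idles and both quantities
are zero. If $\zeta=1$, it may drop the task, in which case $\cost(a)=\phi$
and $\En(a)=0$. Otherwise it executes the task in one of two ways, and
$\cost(a)$ is the resulting delay $D$.

\textbf{Local Execution:} The task takes $W$ CPU cycles, which are run at
frequencies $f_{1},\ldots,f_{W}\in(0,f_{\rm CPU}^{\max}]$. With a hardware
constant $\kappa>0$,
\begin{equation}
D=\sum_{w=1}^{W}f_{w}^{-1},\qquad \En(a)=\kappa\sum_{w=1}^{W}f_{w}^{2}.
\label{local}
\end{equation}

\textbf{MEC Server Execution:} If $h>0$, the $L$ input bits can be sent with
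power $p\in(0,p_{\rm tx}^{\max}]$. With bandwidth $\omega$ and noise power
$\sigma$,
\begin{equation}
D=\frac{L}{\omega\log_{2}(1+hp/\sigma)},\qquad \En(a)=pD.
\label{server}
\end{equation}

An execution is allowed only if $D\leq\tau_{d}$ and $\En(a)\leq E_{\max}$,
where the deadline satisfies $\tau_{d}\leq\min\{\tau,\phi\}$. Let
$\mathcal{A}(\bm{s})$ be the set of allowed decisions. Each of them satisfies
$0\leq\cost(a)\leq\phi$ and
\begin{equation}
0\leq\En(a)\leq\tilde{E}_{\max}\triangleq
\min\left\{\max\{\kappa W(f_{\rm CPU}^{\max})^{2},\,p_{\rm tx}^{\max}\tau\},\,
E_{\max}\right\}.
\label{Emax}
\end{equation}
For the decision $a^{t}$ of slot $t$, we write $\cost^{t}=\cost(a^{t})$ and
$\En^{t}=\En(a^{t})$.

\subsection{Energy Harvesting Model}
In slot $t$, the device also chooses an amount $e^{t}\in[0,E_{H}^{t}]$ of
energy to store. Its battery level obeys
\begin{equation}
B^{0}=0,\qquad B^{t+1}=B^{t}-\En^{t}+e^{t},
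\label{battery}
\end{equation}
and energy causality requires $\En^{t}\leq B^{t}$.

\section{Problem Formulation}
In this section, we will recall the benchmark problem and record the only
consequence of energy causality that the proof needs.

\subsection{Execution Cost Minimization Problem}
The benchmark is the infimum $\ECopt$ of the following problem over all
policies, which may be randomized and may depend on the history:
\begin{align*}
\mathcal{P}_{1}:\quad \inf_{\{a^{t},e^{t}\}}\ \
&\liminf_{N\rightarrow\infty}\frac{1}{N}\sum_{t=0}^{N-1}
\mathbb{E}\left[\cost^{t}\right]\\
\mathrm{s.t.}\ \ &a^{t}\in\mathcal{A}(\bm{s}^{t}),\quad
0\leq e^{t}\leq E_{H}^{t},\quad \En^{t}\leq B^{t},\quad t\geq0.
\end{align*}
The long-term cost $\ECalg$ of the algorithm is defined by the same average,
with $\limsup$ in place of $\liminf$. Our bound therefore covers the limits
written in \cite{Mao16} without assuming that they exist.

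\subsection{Problem Analysis}
A feasible policy never spends more energy than has arrived. Indeed, its
battery level is non-negative, so (\ref{battery}) and $e^{t}\leq E_{H}^{t}$
give
\begin{equation}
\sum_{t=0}^{N-1}\left(E_{H}^{t}-\En^{t}\right)\geq B^{N}\geq0,\qquad N\geq1.
\label{budget}
\end{equation}

\section{Dynamic Computation Offloading: The LODCO Algorithm}
In this section, we will first describe the algorithm of \cite{Mao16}, and
then bound the optimal value of the problem that it solves in each time slot.

\subsection{The LODCO Algorithm}
Fix the control parameters $V>0$ and $E_{\min}\in(0,E_{\max}]$.

\begin{defi}
The virtual energy queue is $\tilde{B}^{t}=B^{t}-\theta$, where the
perturbation parameter $\theta$ is any constant with
$\theta\geq\tilde{E}_{\max}+V\phi/E_{\min}$.
\end{defi}

\begin{defi}
Let $\mathcal{A}'(\bm{s})$ consist of the decisions
$a\in\mathcal{A}(\bm{s})$ that satisfy $\En(a)\notin(0,E_{\min})$ and, in the
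case of local execution, $f_{1}=\cdots=f_{W}$. For $q\in\mathbb{R}$, the
per-time slot problem is
\begin{equation}
J(q,\bm{s})\triangleq\min_{a\in\mathcal{A}'(\bm{s}),\ 0\leq e\leq E_{H}}
\ q\left[e-\En(a)\right]+V\cdot\cost(a).
\label{perslot}
\end{equation}
\end{defi}

Algorithm \ref{alg} solves this problem with $q$ equal to the current queue
length.\footnote{Dropping or idling is always available. In each mode, the
constraints define a closed set of SI and decision variables, the decision
variables are bounded, and the objective is continuous on this set. Hence the
minimum is attained, and $J$ is lower semicontinuous and thus measurable. Ties
may be broken by any measurable rule that does not use future SI.}

\begin{algorithm}[h]
\caption{The LODCO Algorithm \cite{Mao16}}
\label{alg}
\begin{algorithmic}[1]
\FOR{$t=0,1,\ldots$}
\STATE Observe $\bm{s}^{t}$, and choose a pair $(a^{t},e^{t})$ that attains
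$J(\tilde{B}^{t},\bm{s}^{t})$.
\STATE Set $\tilde{B}^{t+1}=\tilde{B}^{t}+e^{t}-\En^{t}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{The Optimal Value in Each Time Slot}
The algorithm cannot imitate an execution that uses less energy than
$E_{\min}$, but it can drop the task instead. To measure the resulting loss,
we use three constants from \cite{Mao16},
\begin{equation*}
\eta=\frac{\sigma\tau_{d}\left(2^{L/(\omega\tau_{d})}-1\right)}{E_{\min}},
\qquad E_{\min}^{\tau_{d}}=\frac{\kappa W^{3}}{\tau_{d}^{2}},
\qquad \tau_{E_{\min}}=\sqrt{\frac{\kappa W^{3}}{E_{\min}}},
\end{equation*}
and define, with $\bm{1}(\cdot)$ denoting the indicator function,
\begin{equation}
\ell(\bm{s})\triangleq\zeta\left[\phi\cdot\bm{1}(h>\eta)
+(\phi-\tau_{E_{\min}})\cdot\bm{1}(E_{\min}\geq E_{\min}^{\tau_{d}})\right].
\label{loss}
\end{equation}
Both terms are non-negative, because $E_{\min}\geq E_{\min}^{\tau_{d}}$
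implies $\tau_{E_{\min}}\leq\tau_{d}\leq\phi$. The mean of $\ell$ is exactly
the function $\nu$ of \cite{Mao16}:
\begin{equation}
\nu(E_{\min})\triangleq\mathbb{E}\left[\ell(\bm{s}^{t})\right]
=\rho\left[\phi\left(1-F_{H}(\eta)\right)
+(\phi-\tau_{E_{\min}})\cdot\bm{1}(E_{\min}\geq E_{\min}^{\tau_{d}})\right].
\label{nu}
\end{equation}
In the following lemma, $a$ ranges over all decisions of the original problem,
and $q$ may have either sign.

\begin{lma}
\label{lmaslot}
For every $q\in\mathbb{R}$, every $\bm{s}$ and every
$a\in\mathcal{A}(\bm{s})$,
\begin{equation}
J(q,\bm{s})\leq\min\{q,0\}\left[E_{H}-\En(a)\right]
+V\left[\cost(a)+\ell(\bm{s})\right].
\label{key}
\end{equation}
\end{lma}
\begin{IEEEproof}
The proof is given in Appendix A.
\end{IEEEproof}

\section{Performance Analysis}
In this section, we will check that the algorithm is a feasible policy for
$\mathcal{P}_{1}$, and then compare its cost with $\ECopt$.

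\subsection{Feasibility}
Energy causality is not among the constraints of (\ref{perslot}), but the
choice of $\theta$ enforces it. We include the argument of
\cite[Proposition 4]{Mao16} for completeness. The proof of the cost bound does
not use it.

\begin{prop}
The LODCO algorithm satisfies $\En^{t}\leq B^{t}$ for all $t\geq0$.
\end{prop}
\begin{IEEEproof}
If a task is executed in slot $t$, then $\En^{t}\geq E_{\min}$, and comparison
with dropping the task in (\ref{perslot}) gives
$(\theta-B^{t})\En^{t}\leq V\phi$. Hence
$B^{t}\geq\theta-V\phi/E_{\min}\geq\tilde{E}_{\max}\geq\En^{t}$. In all other
slots $\En^{t}=0$, so the claim follows by induction from $B^{0}=0$.
\end{IEEEproof}

\subsection{Asymptotic Optimality}
If (\ref{key}) is applied with $q=\tilde{B}^{t}$ to the decision of a
competing policy in slot $t$, its first term is a product of two quantities
that both depend on the past. Stationary policies are normally introduced to
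remove this correlation. We instead hold $q$ fixed while the competitor runs.
The first terms then have a non-positive sum by (\ref{budget}), which bounds
$\mathbb{E}[J(q,\bm{s}^{0})]$ by a constant that does not depend on $q$. The
queue length of the algorithm is substituted only afterwards. This leads to
the main result, in which (\ref{main}) is \cite[Theorem 1]{Mao16}.

\begin{thm}
\label{thmmain}
Let $C_{0}=\frac{1}{2}\max\{(E_{H}^{\max})^{2},\tilde{E}_{\max}^{2}\}$. For
every $T\geq1$, the LODCO algorithm satisfies
\begin{equation}
\frac{1}{T}\sum_{t=0}^{T-1}\mathbb{E}\left[\cost^{t}\right]
\leq\ECopt+\nu(E_{\min})+\frac{C_{0}}{V}+\frac{\theta^{2}}{2VT}.
\label{finite}
\end{equation}
In particular, with
$C=\frac{1}{2}\big[(E_{H}^{\max})^{2}+\tilde{E}_{\max}^{2}\big]\geq C_{0}$,
\begin{equation}
\ECalg\leq\ECopt+\nu(E_{\min})+C\cdot V^{-1}.
\label{main}
\end{equation}
\end{thm}
\begin{IEEEproof}
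The proof is given in Appendix B.
\end{IEEEproof}

\begin{rmk}
As $E_{\min}\rightarrow0$, we have $\eta\rightarrow\infty$ and the indicator
in (\ref{nu}) is eventually zero, so $\nu(E_{\min})\rightarrow0$. The gap in
(\ref{main}) therefore vanishes as $E_{\min}\rightarrow0$ and
$V\rightarrow\infty$. The last term of (\ref{finite}) is at most $C_{0}/V$
once $T\geq\theta^{2}/(2C_{0})$, which quantifies the convergence time
discussed in \cite{Mao16}.
\end{rmk}

\begin{rmk}
Appendix B requires of the competitor only that
$a^{t}\in\mathcal{A}(\bm{s}^{t})$ and that (\ref{budget}) holds. Thus
Theorem \ref{thmmain} remains true when the infimum in $\mathcal{P}_{1}$ is
extended to policies that know all the SI in advance.
\end{rmk}

Table \ref{tab} shows what becomes of each step of the original proof.

\begin{table}[ht]
\centering
\caption{Steps of the Original Proof and Their Counterparts}
\label{tab}
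\begin{tabular}{p{0.52\textwidth}p{0.40\textwidth}}
\hline
\textbf{Step in \cite{Mao16} (numbering of the arXiv version)} &
\textbf{In this paper}\\
\hline
Equal CPU-cycle frequencies (Lemma 1, proof omitted) &
One use of convexity\\
Tightened problem $\mathcal{P}_{2}$, with a policy built from an optimal
policy for $\mathcal{P}_{1}$ (Proposition 1) &
Only its two single-task estimates remain\\
Bounds on the battery level (Proposition 4, Corollary 4) &
Not needed for the cost bound\\
Drift-plus-penalty bound (Lemma 4) & The identity (\ref{square})\\
Relaxed problem $\mathcal{P}_{3}$ (Lemma 5, proof omitted) &
Replaced by (\ref{budget})\\
Nearly optimal stationary randomized policy (Lemma 6, quoted from
\cite{Neely10}) & Not needed\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}
In this paper, we proved the performance guarantee of the LODCO algorithm by
comparing it directly with an arbitrary feasible policy. Once the minimum
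battery output and the sign of the virtual queue are absorbed into one
per-time slot inequality, weak duality and a telescoping sum complete the
proof. The formulas for delay and energy enter only through that inequality
and the bound (\ref{Emax}). It would be worth examining whether other
algorithms with a minimum battery output, such as that of \cite{Mao15}, admit
an equally short analysis.

\appendices

\section{Proof for Lemma \ref{lmaslot}}
For any $a'\in\mathcal{A}'(\bm{s})$, the choice $e=E_{H}\cdot\bm{1}(q\leq0)$
in (\ref{perslot}) gives
\begin{equation*}
J(q,\bm{s})\leq\min\{q,0\}\left[E_{H}-\En(a')\right]+V\cdot\cost(a'),
\end{equation*}
where for $q>0$ we have discarded the term $-q\En(a')\leq0$. The right-hand
side is non-decreasing in $\En(a')$. It therefore suffices to find
$a'\in\mathcal{A}'(\bm{s})$ with $\En(a')\leq\En(a)$ and
$\cost(a')\leq\cost(a)+\ell(\bm{s})$.

If $a$ is a local execution with delay $D$, we may assume that all its
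frequencies equal their harmonic mean $W/D\leq f_{\rm CPU}^{\max}$. This keeps
the delay and does not raise the energy, since convexity of $x^{-2}$ at the
points $x=f_{w}^{-1}$ gives $\sum_{w}f_{w}^{2}\geq W^{3}/D^{2}$.

If now $\En(a)\notin(0,E_{\min})$, take $a'=a$. Otherwise $\zeta=1$, and $a$
executes the task with delay $D\leq\tau_{d}$ and energy $\En(a)<E_{\min}$. As
in \cite[Appendix A]{Mao16}, let $a'$ drop the task. This uses no energy and
adds $\phi-D$ to the cost, which is at most $\ell(\bm{s})$ in both modes:

\textbf{i)} For local execution,
$E_{\min}^{\tau_{d}}\leq\kappa W^{3}/D^{2}=\En(a)<E_{\min}$. Hence the second
indicator in (\ref{loss}) equals one and $D>\tau_{E_{\min}}$, so
$\phi-D\leq\phi-\tau_{E_{\min}}\leq\ell(\bm{s})$.

\textbf{ii)} For MEC server execution, solving (\ref{server}) for $p$ and
using that $(2^{x}-1)/x$ increases for $x>0$, we get
\begin{equation*}
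hE_{\min}>h\En(a)=\sigma D\left(2^{L/(\omega D)}-1\right)
\geq\sigma\tau_{d}\left(2^{L/(\omega\tau_{d})}-1\right)=\eta E_{\min}.
\end{equation*}
Hence $h>\eta$, so $\phi-D\leq\phi\leq\ell(\bm{s})$. \hfill$\blacksquare$

\section{Proof for Theorem \ref{thmmain}}
Fix a number $q\in\mathbb{R}$ and a feasible policy $\Pi$ for
$\mathcal{P}_{1}$, with costs $\cost_{\Pi}^{t}$. Apply Lemma \ref{lmaslot} to
the first $N$ decisions of $\Pi$ and add the inequalities. By (\ref{budget}),
the terms containing $\min\{q,0\}$ have a non-positive sum, so
\begin{equation*}
\sum_{t=0}^{N-1}J(q,\bm{s}^{t})\leq
V\sum_{t=0}^{N-1}\left[\cost_{\Pi}^{t}+\ell(\bm{s}^{t})\right].
\end{equation*}
The terms on the left all have the same mean. Take expectations, divide by
$N$, and take the lower limit in $N$ and then the infimum over $\Pi$. In view
of (\ref{nu}), this yields
\begin{equation}
\mathbb{E}\left[J(q,\bm{s}^{0})\right]\leq
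V\left[\ECopt+\nu(E_{\min})\right]\quad\text{for every }q\in\mathbb{R}.
\label{dual}
\end{equation}

Now run the LODCO algorithm. Its decision attains
$J(\tilde{B}^{t},\bm{s}^{t})$, so squaring the queue update gives
\begin{equation}
\frac{1}{2}\big(\tilde{B}^{t+1}\big)^{2}
-\frac{1}{2}\big(\tilde{B}^{t}\big)^{2}+V\cdot\cost^{t}
=J(\tilde{B}^{t},\bm{s}^{t})+\frac{1}{2}\left(e^{t}-\En^{t}\right)^{2}.
\label{square}
\end{equation}
The last term is at most $C_{0}$, because $e^{t}\in[0,E_{H}^{\max}]$ and
$\en^{t}\in[0,\tilde{E}_{\max}]$. For the same reason, all terms are bounded
for each fixed $t$. Since $\tilde{B}^{t}$ is determined before slot $t$, it is
independent of $\bm{s}^{t}$. Conditioning on $\tilde{B}^{t}=q$ thus shows that
$\mathbb{E}[J(\tilde{B}^{t},\bm{s}^{t})]$ obeys the bound in (\ref{dual}).
Taking expectations in (\ref{square}) and summing over $t=0,\ldots,T-1$, with
$\tilde{B}^{0}=-\theta$ and $(\tilde{B}^{T})^{2}\geq0$, we obtain
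\begin{equation*}
V\sum_{t=0}^{T-1}\mathbb{E}\left[\cost^{t}\right]\leq
TV\left[\ECopt+\nu(E_{\min})\right]+TC_{0}+\frac{\theta^{2}}{2}.
\end{equation*}
Division by $VT$ gives (\ref{finite}), and letting $T\rightarrow\infty$ gives
(\ref{main}). \hfill$\blacksquare$

\end{document}
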